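\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\ee}{e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Balanced Five-Colorings: A Short Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-coloring of the edges of a complete graph is balanced if no set of $r+1$ vertices misses a color. According to a conjecture of Erd\H{o}s and Gy\'arf\'as, $K_{r^2+1}$ has no such coloring when $r\ge3$. Xia and Szeider (2026) proved the case $r=5$ by a certified computer search. We give a self-contained proof of this case in about two pages, without a computer. We show by induction on $s\le5$ that a graph with $5s+1$ vertices, independence number at most $s$, and at most $11$ edges on any $6$ vertices has at least $10s+16$ edges. Each color of a balanced $5$-coloring of $K_{26}$ would therefore need $66$ of the $325$ edges. The main tool is a recent inequality of Abiad, Kumar, and Pragada, whose short proof we include.
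\end{abstract}

\section{Introduction}\label{sec:intro}

Color the edges of $K_n$ with $r$ colors. The coloring is \emph{balanced} if each color appears inside each set of $r+1$ vertices. An affine plane of order $r$ provides a balanced $r$-coloring of $K_{r^2}$, and Erd\H{o}s and Gy\'arf\'as~\cite{EG1999} proposed that there is never room for one more vertex.

\begin{quote}
\textbf{Conjecture (Erd\H{o}s--Gy\'arf\'as).} If $r\ge3$, then no $r$-coloring of $K_{r^2+1}$ is balanced.
\end{quote}

They proved the cases $r=3$ and $r=4$; the first of these goes back to Chung and Liu~\cite{ChungLiu1978}. Xia and Szeider~\cite{XS2026} proved the case $r=5$ by a SAT-based enumeration, whose certification takes about $8{,}900$ core-hours and produces $5.5$\,TB of refutations. A longer argument by hand was announced by Sneiderman~\cite{Sneiderman2026} (see Section~\ref{sec:discussion}). The purpose of this paper is a short proof of the same result.

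\begin{theorem}\label{thm:main}
In every $5$-coloring of the edges of $K_{26}$, some $6$ vertices miss a color. That is, $K_{26}$ has no balanced $5$-coloring.
\end{theorem}

\begin{corollary}\label{cor:threshold}
$K_n$ has a balanced $5$-coloring if and only if $n\le25$.
\end{corollary}

\begin{proof}
Balance is preserved when vertices are deleted, so by Theorem~\ref{thm:main} it suffices to color $K_{25}$. As in~\cite{EG1999}, take the vertex set $\mathbb F_5^2$ and color each pair by the slope of its line, giving vertical pairs the color $0$. The five lines of any given slope cover the plane, so one of them contains two of any six points.
\end{proof}

\paragraph{The reduction.}
As in~\cite{XS2026}, we study one color class, and we say that a graph has \emph{property} (L) if none of its sets of $6$ vertices spans more than $11$ edges. Theorem~\ref{thm:main} follows at once from the case $s=5$ of the next statement (Section~\ref{sec:reduction}). This case also implies the Main Lemma of~\cite{XS2026}.

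\begin{quote}
\textbf{Main Lemma.} Let $1\le s\le5$. A graph on $5s+1$ vertices with independence number at most $s$ and property (L) has at least $10s+16$ edges.
\end{quote}

\paragraph{The induction.}
To pass from $s$ to $s-1$, we try to delete five vertices and at least ten edges so that the independence number falls below $s$. For $s=5$ this can be done around a vertex of minimum degree. For $s\le4$, any copy of $K_5$ will do (Section~\ref{sec:induction}). If there is no $K_5$, we bound the number of edges directly (Section~\ref{sec:free}).

\paragraph{Contributions.}
(i)~\emph{A short proof.} Our main observation is that an inequality of Abiad, Kumar, and Pragada~\cite{AKP2026} is strong enough to close this induction on $16$ and on $21$ vertices. What remains is a one-paragraph argument on $11$ vertices.
(ii)~\emph{Few prerequisites.} We need no enumeration, no stability theorem, and no classification of small graphs. The only result we quote without proof is Brooks' theorem, and Remark~\ref{rem:brooks} shows how to do without it.

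\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\ee(G)$, $\alpha(G)$ and $\omega(G)$ for the number of edges, the independence number and the clique number of $G$. The set of neighbors of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. A \emph{$k$-set} is a set of $k$ vertices. Note that every subgraph of a graph with property (L) again has property (L).

\begin{theorem}[Brooks~\cite{Brooks1941}]\label{thm:brooks}
Let $\Delta\ge3$. The vertex set of a $K_{\Delta+1}$-free graph with maximum degree at most $\Delta$ is a union of $\Delta$ independent sets.
\end{theorem}

\section{Reduction to the Main Lemma}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the Main Lemma]
Suppose that $K_{26}$ has a balanced $5$-coloring, and let $G$ be the spanning subgraph formed by one color. Of the $15$ pairs in a $6$-set, at least one has this color and at least four do not. So $\alpha(G)\le5$ and $G$ has property (L). The Main Lemma gives $\ee(G)\ge66$. This applies to all five colors, but $5\cdot66>325=\binom{26}{2}$.
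\end{proof}

\section{The \texorpdfstring{$K_5$}{K5}-Free Graphs}\label{sec:free}

The first lemma is a special case of~\cite[Theorem~2.1]{AKP2026}, and the proof below is the one given there, specialized to our setting.

\begin{lemma}[Abiad, Kumar, and Pragada]\label{lem:akp}
If $G$ has $n\ge1$ vertices, $\alpha(G)\le s$ and $\omega(G)\le4$, then
\[
\ee(G)\ \ge\ \frac{n^2}{s}-\frac{5n}{2}.
\]
\end{lemma}

\begin{proof}
Choose vertex weights $x_v\ge0$ with sum $1$ that minimize
\[
f(x)=5\sum_{v\in V(G)}x_v^2+2\sum_{uv\in E(G)}x_ux_v ,
\]
and let $\lambda$ be the minimum. Uniform weights show that $\lambda\le(5n+2\ee(G))/n^2$, so it suffices to prove $s\lambda\ge2$.

Write $x(S)=\sum_{v\in S}x_v$ and $U=\{v: x_v>0\}$. The number $g(v)=5x_v+x(N(v))$ equals $\frac12\,\partial f/\partial x_v$. It is the same for all $v\in U$, since otherwise moving a little weight between two vertices of $U$ would decrease $f$. As $\sum_v x_v\,g(v)=f(x)$, this common value is $\lambda$.

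Among the largest independent subsets of $U$, let $I$ be one of greatest weight. For $v\in I$, let $P_v$ be the set of vertices of $U\setminus I$ whose only neighbor in $I$ is $v$. Two nonadjacent vertices of $P_v$ could replace $v$ and enlarge $I$. So $P_v\cup\{v\}$ is a clique, and $|P_v|\le3$. Any single $u\in P_v$ can replace $v$, so $x_u\le x_v$. Hence $x(P_v)\le3x_v$, and
\[
s\lambda\ \ge\ \sum_{v\in I}g(v)\ \ge\ \sum_{v\in I}\bigl(2x_v+x(P_v)+x(N(v))\bigr).
\]
The last sum counts the weight of every vertex of $U$ at least twice. This is clear for the vertices of $I$ and of the sets $P_v$, and every other vertex of $U$ has at least two neighbors in $I$, because $I$ is maximal. Thus $s\lambda\ge2x(U)=2$.
\end{proof}

For $n=11$ and $s=2$, Lemma~\ref{lem:akp} gives $33$ edges. Property (L) supplies three more.

\begin{lemma}\label{lem:eleven}
If $G$ has $11$ vertices, $\alpha(G)\le2$, $\omega(G)\le4$ and property \textup{(L)}, then $\ee(G)\ge36$.
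\end{lemma}

\begin{proof}
Suppose that $\ee(G)\le35$. We work in the complement $H$ of $G$. It is triangle-free, has $\alpha(H)\le4$ and at least $20$ edges, and each of its $6$-sets spans at least $4$ edges. Neighborhoods in $H$ are independent, so all degrees are at most $4$. The degrees sum to at least $40$, so at least seven vertices have degree $4$, and two of these, $u$ and $v$, are adjacent. Then $N(u)$ and $N(v)$ are disjoint independent $4$-sets, whose union contains $u$ and $v$. Name the three remaining vertices $a,b,c$ so that $a$ and $b$ are nonadjacent.

The $6$-set $N(u)\cup\{a,b\}$ shows that at least four edges join $\{a,b\}$ to $N(u)$, and the same holds for $N(v)$. These edges exhaust the degrees of $a$ and $b$, so neither is adjacent to $c$. Hence $T=\{u,v,a,b,c\}$ spans only the edge $uv$. Each of the six vertices outside $T$ must therefore have at least three neighbors in $T$. Only one of these is $u$ or $v$, so at least two lie in $\{a,b,c\}$. Any two of the six vertices thus have a common neighbor. As $H$ is triangle-free, they form an independent $6$-set, a contradiction.
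\end{proof}

\section{The Inductive Core}\label{sec:induction}

\begin{proof}[Proof of the Main Lemma]
We use induction on $s$. Let $G$ have $5s+1$ vertices, $\alpha(G)\le s$ and property (L). For $s=1$ there is no such graph, since $K_6$ violates (L).

\medskip\noindent\textbf{The steps $s=2,3,4$.}
Suppose first that $G$ has a clique $Q$ on five vertices. It spans $10$ edges, so by (L) each vertex outside $Q$ has at most one neighbor in $Q$. An independent set of $G-Q$ has at most $s\le4$ vertices, and can therefore be extended by a vertex of $Q$. Thus $\alpha(G-Q)\le s-1$, and induction gives
\[
\ee(G)\ \ge\ 10+\ee(G-Q)\ \ge\ 10+10(s-1)+16=10s+16 .
\]
Now suppose that $\omega(G)\le4$. For $s=2$ the claim is Lemma~\ref{lem:eleven}. For $s=3$ and $s=4$, Lemma~\ref{lem:akp} gives, respectively,
\[
\ee(G)\ge\frac{256}{3}-40>45
\qquad\text{and}\qquad
\ee(G)\ge\frac{441}{4}-\frac{105}{2}>55 ,
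\]
as required.

\medskip\noindent\textbf{The step $s=5$.}
Suppose that $\ee(G)\le65$, and let $v$ be a vertex of minimum degree $d$. If $d\ge5$, then $G$ is $5$-regular, since $26\cdot5/2=65$. By (L) it is $K_6$-free, so Brooks' theorem covers its $26$ vertices by five independent sets, contrary to $\alpha(G)\le5$. Hence $d\le4$.

Each of the $d+1$ vertices of $N[v]$ has degree at least $d$, so deleting $N[v]$ removes at least $d(d+1)/2$ edges. The remaining graph $G'$ has $25-d$ vertices, and $\alpha(G')\le4$ because $v$ extends each of its independent sets. By the case $s=4$, every induced subgraph of $G'$ on at least $21$ vertices has at least $56$ edges. Having at most $25$ vertices, such a subgraph has a vertex of degree at least $5$. We can therefore delete $4-d$ further vertices one at a time, each with at least $5$ edges, and the $21$ vertices that are left still span at least $56$ edges. Altogether,
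\[
\ee(G)\ \ge\ \frac{d(d+1)}{2}+5(4-d)+56\ =\ 66+\frac{(4-d)(5-d)}{2}\ \ge\ 66,
\]
a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}\label{rem:brooks}
The $5$-regular case can also be excluded without Brooks' theorem. Since $65<26^2/5-65$, Lemma~\ref{lem:akp} yields a clique $Q$ on five vertices. Exactly five edges leave $Q$, so $\ee(G-Q)=50$, and by the case $s=4$ the graph $G-Q$ has an independent $5$-set $X$. Every vertex of $Q$ has a neighbor in $X$, and by (L) these neighbors are distinct. So $X$ consists of the outer ends of the five edges leaving $Q$, and is the only independent $5$-set of $G-Q$. Each of the other $16$ vertices of $G-Q$ then has at least two neighbors in $X$, as otherwise it could be exchanged into $X$. This requires $32$ edges at $X$, but there are only $25$.
\end{remark}

\section{Discussion}\label{sec:discussion}

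\paragraph{The method.}
Tur\'an's theorem guarantees only $55$ edges in a color class, with equality for a disjoint union of cliques. The proof above treats the large cliques separately from the rest of the graph. Property (L) lets us remove each $K_5$ at the cost of one unit of independence number. Once none is left, a much stronger bound applies: on $16$ vertices with $\alpha\le3$, Tur\'an's theorem gives $35$ edges, and Lemma~\ref{lem:akp} gives the $46$ that we need.

\paragraph{Related work.}
Counting the edges of one color class and applying Brooks' theorem go back to Erd\H{o}s and Gy\'arf\'as~\cite{EG1999}. The reduction of Section~\ref{sec:reduction} is the one used by Xia and Szeider~\cite{XS2026}. They go on to exclude $55$ to $59$ edges with the stability theorems of Brouwer~\cite{Brouwer1981} and of Kang and Pikhurko~\cite{KangPikhurko2005}, and $60$ to $65$ edges by enumeration.

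We describe Sneiderman's manuscript~\cite{Sneiderman2026} from memory, as we did not have its text at hand. It proves the case $r=5$ without a computer, using the Kang--Pikhurko theorem with its extremal graphs and a series of structural lemmas on small graphs with independence number $2$ or $3$. Companion manuscripts treat some larger fixed values of $r$. As we recall it, that work already deletes minimum-degree neighborhoods and copies of $K_5$, and contains an $11$-vertex bound of the kind in Lemma~\ref{lem:eleven}. We claim no priority for these ideas. The simplification here is that Lemma~\ref{lem:akp} makes the stability theory unnecessary, and with it all structural analysis other than Lemma~\ref{lem:eleven}.

Lemma~\ref{lem:akp} and its proof are due to Abiad, Kumar, and Pragada~\cite{AKP2026}. They use the quadratic optimization method of Motzkin and Straus~\cite{MS1965} to strengthen the bound $\alpha\ge2n/(\Delta+\omega+1)$ of Fajtlowicz~\cite{Fajtlowicz1978}. What matters for us is that the maximum degree $\Delta$ can be replaced by the average degree. We know of no earlier application of their inequality to balanced colorings.

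\section{Conclusion}\label{sec:conclusion}

The case $r=5$ of the Erd\H{o}s--Gy\'arf\'as conjecture follows from one induction and two short lemmas. We make no claim for $r\ge6$. For $r=6$, the same induction would need $67$ edges in the relevant $K_6$-free graphs on $19$ vertices with $\alpha\le3$, while the inequality of~\cite{AKP2026} gives $64$. An extension would have to make further use of local density at that step.

\begin{thebibliography}{10}

\bibitem{AKP2026}
Aida Abiad, Hitesh Kumar, and Shivaramakrishna Pragada.
\newblock Localization of the Caro--Wei bound and its applications to bipartiteness.
\newblock arXiv:2609.00210, 2026.

\bibitem{Brooks1941}
R.~L. Brooks.
\newblock On colouring the nodes of a network.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 37(2):194--197, 1941.

\bibitem{Brouwer1981}
Andries~E. Brouwer.
\newblock Some lotto numbers from an extension of Tur\'an's theorem.
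\newblock Technical Report ZW 152/81, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{ChungLiu1978}
K.~M. Chung and C.~L. Liu.
\newblock A generalization of Ramsey theory for graphs.
\newblock {\em Discrete Mathematics}, 21(2):117--127, 1978.

\bibitem{EG1999}
Paul Erd\H{o}s and Andr\'as Gy\'arf\'as.
\newblock Split and balanced colorings of complete graphs.
\newblock {\em Discrete Mathematics}, 200(1--3):79--86, 1999.

\bibitem{Fajtlowicz1978}
Siemion Fajtlowicz.
\newblock On the size of independent sets in graphs.
\newblock {\em Congressus Numerantium}, 21:269--274, 1978.

\bibitem{KangPikhurko2005}
Mihyun Kang and Oleg Pikhurko.
\newblock Maximum $K_{r+1}$-free graphs which are not $r$-partite.
\newblock {\em Matematychni Studii}, 24(1):12--20, 2005.

\bibitem{MS1965}
T.~S. Motzkin and E.~G. Straus.
\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock {\em Canadian Journal of Mathematics}, 17:533--540, 1965.

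\bibitem{Sneiderman2026}
Robert Sneiderman.
\newblock Manuscript on the five-color case of Erd\H{o}s Problem 617.
\newblock Circulated online, 2026. Cited from memory.

\bibitem{XS2026}
Hai Xia and Stefan Szeider.
\newblock Erd\H{o}s--Gy\'arf\'as balanced five-colorings.
\newblock arXiv:2610.24484, 2026.

\end{thebibliography}

\end{document}
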